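\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\tod}{\stackrel{\mathcal D}{\rightarrow}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{A short martingale proof of the asymptotic normality\\ of the $L_1$ statistic for testing independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Berrahou, Bouzebda and Douge proved that, under mutual independence, the $L_1$-distance between a kernel estimator of a joint density and the product of the estimated marginals is asymptotically normal, whatever the density. We give a short proof of their theorem. One observation changes the statistic by an amount of order $1/n$, which to first order is a local average of signs. Since signs are bounded, the hypotheses of the martingale central limit theorem can be checked by dominated convergence and the ordinary central limit theorem in dimension four. No truncation, Poissonization or Berry--Esseen bound is needed. The proof also weakens the bandwidth condition from $nh_n^{3d}\to\infty$ to $nh_n^{d}\to\infty$ and gives the convergence of the variance.

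\medskip
\noindent\textbf{Keywords:} Asymptotic normality; independence test; kernel density estimator; $L_1$-distance; martingale differences.

\noindent\textbf{MSC2020:} 60F05; 60G42, 62G07, 62G10.
\end{abstract}

\section{Introduction}

Random vectors are mutually independent when their joint law is the product of their marginal laws, and many tests of independence estimate a distance between these two laws. \citet{Hoeffding} and \citet{BKR} compared distribution functions. \citet{Rosenblatt} compared kernel density estimators in the $L_2$-norm, and \citet{GG} studied the $L_1$-distance on finite partitions. \citet{BBD} considered the $L_1$-distance $V_n$ between a kernel estimator of the joint density and the product of the kernel estimators of the marginals. Their main result, Theorem 3.1, states that under independence $\sqrt n(V_n-\E V_n)$ has a normal limit that depends only on the kernels. It requires no regularity of the density.

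That result belongs to a line of work on $L_q$-norms of density estimators. \citet{CH} obtained central limit theorems under regularity conditions. \citet{Horvath} brought Poissonization to the problem, and \citet{BM} made it into a general method. With this method Mason proved that the $L_1$-distance between a kernel estimator and its mean is asymptotically normal for every density on the line; see Theorem 8.9 of \citet{EL}. \citet{GMZ} extended this to processes indexed by kernels, and \citet{Zaitsev} obtained rates. The proof of \citet{BBD}, the only one of their theorem that we know, adapts the scheme of \citet{GMZ}. It restricts the integral to a set where the density behaves well, Poissonizes the sample, and evaluates covariances with Berry--Esseen bounds. It then applies a central limit theorem for one-dependent random fields and returns to the original sample.

In this paper we keep the sample size fixed, integrate over the whole space, and reveal the observations one at a time. The effect on $nV_n$ of adding an observation at $y$ is bounded by a constant. It is also close to the average, near $y$, of the sign of the difference of the two estimators. At distinct points these signs behave like the signs of independent Gaussian variables, so their spatial averages obey a law of large numbers. This one fact both removes the contribution of the marginal estimators and gives the limit of the conditional variances. The martingale central limit theorem then finishes the proof.

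The devices we combine are known. \citet{Devroye} used the same martingale to obtain concentration inequalities for the $L_1$-error, and \citet{Hall} used the martingale central limit theorem for the integrated squared error. Proving normality from martingale differences and the cost of adding one point is the approach of \citet{KL} and \citet{PY} in geometric probability. Products of increments computed on a sample and on a partly resampled copy are central to the method of \citet{Chatterjee}. Our contribution is to apply these ideas to $V_n$ through the approximation of its increments by signs.

Section~\ref{notation} fixes the notation. Section~\ref{main} states the theorem and compares the two proofs, and Section~\ref{conclusion} comments on the scope of the method. The theorem is proved in Appendix~\ref{proof} from three lemmas, which are established in Appendix~\ref{lemmas}. Appendix~\ref{facts} states the classical results that we use.

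\section{Notation and setting}\label{notation}

Let $p\ge2$ and $d=d_1+\cdots+d_p$, with each $d_l\geq1$. Points of $\R^d$ are written in blocks, $x=(x_1,\ldots,x_p)$ with $x_l\in\R^{d_l}$. Let $X=(X^1,\ldots,X^p)$ have Lebesgue density $f$, and let $f_l$ be the density of $X^l$. We work under the hypothesis of mutual independence,
\[
\Hc_0:\quad f(x)=\prod_{l=1}^p f_l(x_l).
\]
Let $X_1,X_2,\ldots$ be independent copies of $X$. Given kernels $K_l$ on $\R^{d_l}$ and a bandwidth $h=h_n>0$, put
\[
K(x)=\prod_{l=1}^pK_l(x_l),\qquad k_l(x_l)=h^{-d_l}K_l(x_l/h),\qquad k(x)=h^{-d}K(x/h).
\]
The kernel estimators and the statistic are
\[
f_n(x)=\frac1n\sum_{i=1}^n k(x-X_i),\qquad f_{n,l}(x_l)=\frac1n\sum_{i=1}^n k_l(x_l-X_i^l),
\]
\[
V_n=\int_{\R^d}\Big|f_n(x)-\prod_{l=1}^pf_{n,l}(x_l)\Big|\,dx .
\]
We write $\bar f_l=\E f_{n,l}=k_l*f_l$ and $\bar f=\E f_n=k*f$, so that $\bar f(x)=\prod_l\bar f_l(x_l)$ under $\Hc_0$. Integrals without a domain are Lebesgue integrals over the whole space, $\|\cdot\|_q$ is the corresponding $L_q$-norm, and $\sgn 0=0$. All limits are taken as $n\to\infty$.

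\section{Main results}\label{main}

Let $\B_{d_l}$ be the closed unit ball of some norm on $\R^{d_l}$, and let $\tilde\B=\B_{d_1}\times\cdots\times\B_{d_p}$. The assumption on the kernels is that of \citet{BBD}.
\begin{itemize}
\item[\textbf{(A$_1$)}] Each $K_l$ is a bounded probability density that vanishes outside $\frac12\B_{d_l}$.
\end{itemize}
With $Z_1,Z_2$ independent standard normal variables, define
\[
\rho(w)=\frac{\int K(u)K(u+w)\,du}{\|K\|_2^2},\qquad
\varphi(r)=\Cov\Big(\big|\sqrt{1-r^2}\,Z_1+rZ_2\big|,\,|Z_2|\Big),
\]
and
\[
\sigma^2=\|K\|_2^2\int_{\tilde\B}\varphi(\rho(w))\,dw .
\]
Note that $0\le\rho\le1$ and that $\rho$ vanishes outside $\tilde\B$.

\begin{theorem}\label{thm}
Suppose that \textnormal{\textbf{(A$_1$)}} and $\Hc_0$ hold, that $h_n\to0$ and that $nh_n^d\to\infty$. Then
\[
\sqrt n\,(V_n-\E V_n)\tod\mathcal N(0,\sigma^2)\qquad\text{and}\qquad n\Var V_n\to\sigma^2 .
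\]
\end{theorem}

\begin{remark}
Theorem~\ref{thm} contains Theorem 3.1 of \citet{BBD}. The variance is the same, since $\|K\|_2^2$ and $\rho$ factor over the blocks. Their conditions $h_n\to0$ and $nh_n^{3d}\to\infty$ imply ours. Neither theorem assumes anything about the densities $f_l$.
\end{remark}

\begin{remark}
The original proof uses eleven lemmas. These rest in turn on the theorems of Lusin and Egorov, a majorization inequality for martingales, Sweeting's Berry--Esseen theorem, Shergin's central limit theorem, and the moment and de-Poissonization lemmas of \citet{GMZ}. The proof below uses none of these, and it does not use Mason's theorem. Its Gaussian approximations are applied only to bounded functions and need no rate. This is why the bandwidth condition for pointwise asymptotic normality is enough.
\end{remark}

\section{Concluding remarks}\label{conclusion}

The proof gives a meaning to the constant $\sigma^2$. It is the integral over $t\in(0,1)$ of the limiting conditional variance $c(t)$, defined in \eqref{c}, of the observation revealed after a fraction $t$ of the sample. With the marginal estimators left out, the same argument proves Mason's theorem for nonnegative kernels in any dimension; see Remark~\ref{mason}. The method gives no rate of convergence. It also does not evaluate $\E V_n$. The approximation of the centering term, which \citet{BBD} need to calibrate their test, is a separate question that we do not address.

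\appendix

\section{Proof of the theorem}\label{proof}

The assumptions of Theorem~\ref{thm} are in force from now on, and the dependence on $n$ is mostly left out of the notation. Delete the last summand from each estimator, keeping the factor $1/n$:
\[
g(x)=\frac1n\sum_{i<n}k(x-X_i),\qquad g_l(x_l)=\frac1n\sum_{i<n}k_l(x_l-X_i^l),\qquad D(x)=g(x)-\prod_{l=1}^pg_l(x_l).
\]
For $y\in\R^d$, let $V_n(y)$ be the value of $V_n$ when $X_n$ is replaced by $y$. Set
\[
a(y)=n\big(V_n(y)-\|D\|_1\big),\qquad
s(y)=\int k(x-y)\sgn D(x)\,dx=\int K(u)\sgn D(y+hu)\,du .
\]
These random functions depend only on $X_1,\ldots,X_{n-1}$, and $|s|\le1$. Given $t\in(0,1)$, let $D'$ and $s'$ be obtained from $D$ and $s$ by replacing the $X_i$ with $i>\lfloor nt\rfloor$ by new independent copies of $X$. Put
\begin{equation}\label{c}
c(t)=\frac2\pi\iint K(u)K(v)\arcsin\big(t\rho(u-v)\big)\,du\,dv .
\end{equation}

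Lemma~\ref{clt} is a pointwise central limit theorem for $D$ and $D'$. From it, Lemma~\ref{lln} derives, for each $t$, the laws of large numbers
\begin{equation}\label{A-lln}
\int sf\to0\qquad\text{and}\qquad\int ss'f\to c(t)\qquad\text{in }L_2(\PP).
\end{equation}
Lemma~\ref{lin} shows that $s$ approximates the cost $a$ of adding a point:
\begin{equation}\label{A-lin}
|a|\le p+1\qquad\text{and}\qquad\E\int|a-s|\,f\to0 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm}]
Let $\F_m$ be the $\sigma$-field generated by $X_1,\ldots,X_m$, and write $\E_m=\E[\,\cdot\mid\F_m]$. Then
\[
\sqrt n\,(V_n-\E V_n)=\frac1{\sqrt n}\sum_{m=0}^{n-1}\xi_{m+1},\qquad \xi_{m+1}=n\big(\E_{m+1}V_n-\E_mV_n\big).
\]
Put $b_m(y)=\E_m a(y)$. Since $V_n$ is a symmetric function of independent and identically distributed observations, $\E_{m+1}V_n$ is the function $y\mapsto\E_mV_n(y)$ evaluated at $X_{m+1}$. This function differs from $b_m/n$ by $\E_m\|D\|_1$, which does not depend on $y$. Hence
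\[
\xi_{m+1}=b_m(X_{m+1})-\int b_mf,\qquad
q_m:=\E_m\xi_{m+1}^2=\int b_m^2f-\Big(\int b_mf\Big)^2 .
\]
In particular, $|\xi_{m+1}|\le2(p+1)$.

Fix $t\in(0,1)$, take $m=\lfloor nt\rfloor$, and put $\beta(y)=\E_m s(y)$. By \eqref{A-lin}, both $b_m$ and $\beta$ are bounded by $p+1$, and $\E\int|b_m-\beta|f\to0$. So replacing $b_m$ by $\beta$ in the formula for $q_m$ causes an error that tends to zero in $L_1(\PP)$. Given $\F_m$, the functions $s$ and $s'$ are independent and have the same law. Therefore $\beta(y)^2=\E_m[s(y)s'(y)]$, and \eqref{A-lln} gives
\[
\int\beta^2f=\E_m\int ss'f\to c(t),\qquad\int\beta f=\E_m\int sf\to0\qquad\text{in }L_2(\PP).
\]
Thus $\E|q_{\lfloor nt\rfloor}-c(t)|\to0$ for every $t$. By bounded convergence,
\begin{equation}\label{qv}
\frac1n\sum_{m=0}^{n-1}q_m=\int_0^1q_{\lfloor nt\rfloor}\,dt\to\int_0^1c(t)\,dt\qquad\text{in }L_1(\PP).
\end{equation}
If $u$ and $v$ are independent with density $K$, then $u-v$ has density $\|K\|_2^2\,\rho$. Hence, by \eqref{gauss},
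\[
\int_0^1c(t)\,dt=\|K\|_2^2\int\Big(\frac2\pi\int_0^1\rho(w)\arcsin\big(t\rho(w)\big)\,dt\Big)dw=\|K\|_2^2\int\varphi(\rho(w))\,dw=\sigma^2 .
\]
Theorem~\ref{mclt} now gives the asymptotic normality. Taking expectations in \eqref{qv} gives $n\Var V_n\to\sigma^2$.
\end{proof}

\section{Technical lemmas}\label{lemmas}

Call $x_l$ \emph{regular} if it is a Lebesgue point of $f_l$ with $f_l(x_l)>0$, and call $x$ regular if all its blocks are. By Theorem~\ref{leb}, $X$ is almost surely regular. For regular $x_l$ and any bounded function $L$ with compact support, the same theorem gives
\begin{equation}\label{B1}
h^{-d_l}\,\E L\Big(\frac{x_l-X^l}{h}\Big)\to f_l(x_l)\int L .
\end{equation}
Taking $L=K_l(\cdot+u_l)$ and then $L=K_l^2(\cdot+u_l)$, we get, for every fixed $u_l$,
\begin{equation}\label{B2}
\bar f_l(x_l+hu_l)\to f_l(x_l),\qquad\Var f_{n,l}(x_l+hu_l)=O\big(1/(nh^{d_l})\big).
\end{equation}
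For regular $x$ and $u\in\R^d$, put
\[
G(x,u)=\frac{\sqrt{nh^d}\;D(x+hu)}{\|K\|_2\sqrt{f(x)}},
\]
and define $G'$ from $D'$ in the same way. The first lemma describes these fields near two points.

\begin{lemma}\label{clt}
Let $t\in(0,1)$, let $x\ne y$ be regular, and let $u,v,u',v'\in\R^d$. The pairs
\[
\big(G(x,u),\,G'(x,v)\big)\qquad\text{and}\qquad\big(G(y,u'),\,G'(y,v')\big)
\]
converge jointly in law to two independent centered Gaussian pairs, with unit variances and with correlations $t\rho(u-v)$ and $t\rho(u'-v')$ respectively.
\end{lemma}

\begin{proof}
Evaluate all functions at $x+hu$. We have $0\le f_{n,l}-g_l\le(\sup K_l)/(nh^{d_l})$. So \eqref{B2} and $d_l<d$ give
\[
g_l-\bar f_l=O_\PP\big((nh^{d_l})^{-1/2}\big)=o_\PP\big((nh^d)^{-1/2}\big).
\]
As the $\bar f_l$ stay bounded, it follows that $\prod_lg_l=\bar f+o_\PP((nh^d)^{-1/2})$. Also $\E g=\bar f+O(1/n)$. Hence
\begin{equation}\label{sum}
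\sqrt{nh^d}\,D(x+hu)=\frac1{\sqrt{nh^d}}\sum_{i<n}\Big[K\Big(\frac{x-X_i}h+u\Big)-\E K\Big(\frac{x-X}h+u\Big)\Big]+o_\PP(1),
\end{equation}
and likewise for the other three coordinates. Up to $o_\PP(1)$, our vector is thus a sum of $n-1$ independent centered vectors, each bounded by a constant times $(nh^d)^{-1/2}\to0$.

For $z\in\{x,y\}$ and any fixed $u,v$, we have
\[
h^{-d}\Cov\Big(K\Big(\frac{x-X}h+u\Big),\,K\Big(\frac{z-X}h+v\Big)\Big)\to
\begin{cases}f(x)\|K\|_2^2\,\rho(u-v),&z=x,\\0,&z=y.\end{cases}
\]
Indeed, the product of the means is $O(h^{2d})$ by \eqref{B2}. If $z=x$, the mean of the product factors over the blocks, and \eqref{B1} applies with $L=K_l(\cdot+u_l)K_l(\cdot+v_l)$. If $z=y$, the product is identically zero for small $h$, because $K$ has compact support. The same holds with $x$ and $y$ exchanged. Finally, only the $\lfloor nt\rfloor$ shared observations contribute to a covariance between a sum for $D$ and a sum for $D'$, which produces the factor $t$. Theorem~\ref{lf} concludes the proof.
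\end{proof}

The second lemma averages the signs. Define $s_l$ by integrating $s$ over all blocks but the $l$th:
\[
s_l(y_l)=\int s(y)\prod_{j\ne l}f_j(y_j)\,dy_j .
\]

\begin{lemma}\label{lln}
We have $\E\int s_l^2f_l\to0$ for each $l$, and \eqref{A-lln} holds for each $t\in(0,1)$.
\end{lemma}

\begin{proof}
The function $\sgn$ is bounded and continuous except at $0$, and the limits in Lemma~\ref{clt} have no atoms. So the expectation of any product of the four signs converges to its Gaussian counterpart. Use the first formula in \eqref{gauss}, and integrate $u,v,u',v'$ against $K$. By bounded convergence, for regular $x\neq y$,
\[
\E[s(x)s(y)]\to0,\qquad\E[s(x)s'(x)]\to c(t),\qquad\E[s(x)s'(x)s(y)s'(y)]\to c(t)^2 .
\]
By bounded convergence again, the last two limits give
\[
\E\Big(\int ss'f-c(t)\Big)^2=\iint\E\Big[\big(s(x)s'(x)-c(t)\big)\big(s(y)s'(y)-c(t)\big)\Big]f(x)f(y)\,dx\,dy\to0 .
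\]
Next, let $Y$ and $\tilde Y$ have density $f$ and be independent of the sample, with the same $l$th block and with all their other blocks independent. They are almost surely regular, and they are almost surely distinct because $p\ge2$. The first limit therefore gives
\[
\E\int s_l^2f_l=\E[s(Y)s(\tilde Y)]\to0 .
\]
Finally, $(\int sf)^2=(\int s_1f_1)^2\le\int s_1^2f_1$.
\end{proof}

The last lemma expands the absolute value to first order in the added observation.

\begin{lemma}\label{lin}
Both assertions in \eqref{A-lin} hold.
\end{lemma}

\begin{proof}
Telescoping $\prod_lf_{n,l}-\prod_lg_l$ gives $V_n=\|D+\Delta/n\|_1$, where
\[
\Delta(x)=k(x-X_n)-\sum_{l=1}^pk_l(x_l-X_n^l)\prod_{j<l}f_{n,j}(x_j)\prod_{j>l}g_j(x_j).
\]
Each of the $p+1$ terms has $L_1$-norm at most one, whatever the observations. Hence $|a|\le p+1$.

Replace the estimators in $\Delta$ by the means $\bar f_j$:
\[
\bar\Delta(x)=k(x-X_n)-\sum_{l=1}^pk_l(x_l-X_n^l)\prod_{j\ne l}\bar f_j(x_j).
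\]
Making the replacement one factor at a time, and using $\|f_{n,j}-g_j\|_1=1/n$, we find
\[
\E\|\Delta-\bar\Delta\|_1\le p\sum_{j=1}^p\Big(\E\|f_{n,j}-\bar f_j\|_1+\frac1n\Big).
\]
This tends to zero by Scheff\'e's argument, as in \citet{DG}. Indeed,
\[
\E\|f_{n,j}-f_j\|_1=2\int\E(f_j-f_{n,j})^+\to0
\]
by \eqref{B2} and domination by $f_j$, and $\|\bar f_j-f_j\|_1\le\E\|f_{n,j}-f_j\|_1$ by Jensen's inequality.

The function $\bar\Delta$ depends only on $X_n$, so it is independent of $D$. Since $k_j$ and $\bar f_j$ are at most $h^{-d_j}\sup K_j$, it satisfies
\[
|\bar\Delta(x)|\le Ch^{-d},\qquad\E|\bar\Delta(x)|\le(p+1)\bar f(x),
\]
with $C=(p+1)\prod_j\sup K_j$. For real numbers $\alpha$ and $\gamma$,
\[
\big||\alpha+\gamma|-|\alpha|-\gamma\sgn\alpha\big|\le2|\gamma|\,\mathbf 1\{|\alpha|\le|\gamma|\}.
\]
Apply this with $\alpha=D(x)$ and $\gamma=\bar\Delta(x)/n$, multiply by $n$, and integrate:
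\[
\E\Big|a(X_n)-\int\bar\Delta\sgn D\Big|\le\E\|\Delta-\bar\Delta\|_1+2(p+1)\int\bar f(x)\,\PP\Big(|D(x)|\le\frac C{nh^d}\Big)\,dx .
\]
Because $\bar f=k*f$, the last integral equals
\[
\iint f(y)K(u)\,\PP\Big(\sqrt{nh^d}\,|D(y+hu)|\le\frac C{\sqrt{nh^d}}\Big)\,dy\,du .
\]
For regular $y$, Lemma~\ref{clt} shows that $\sqrt{nh^d}\,D(y+hu)$ has a nondegenerate normal limit, so this probability tends to zero. By bounded convergence, so does the integral.

Finally, $\bar f_j=k_j*f_j$ and Fubini's theorem give
\[
\int\bar\Delta\sgn D=s(X_n)-\sum_{l=1}^ps_l(X_n^l),
\]
and $\E|s_l(X_n^l)|=\E\int|s_l|f_l\to0$ by Lemma~\ref{lln}. Thus $\E\int|a-s|f=\E|a(X_n)-s(X_n)|\to0$.
\end{proof}

\begin{remark}\label{mason}
Take a single block, so that $f$ is any density on $\R^d$. Replace $V_n$ by $\|f_n-\E f_n\|_1$ and $D$ by $g-\bar f$. Then \eqref{sum} is immediate. In Lemma~\ref{lin} we have $\Delta=\bar\Delta=k(\cdot-X_n)$, and no $s_l$ appears. The limit $\int sf\to0$ follows directly from $\E[s(x)s(y)]\to0$. The rest is unchanged, so the conclusions of Theorem~\ref{thm} hold for $\|f_n-\E f_n\|_1$ when $h_n\to0$ and $nh_n^d\to\infty$.
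\end{remark}

\section{Classical results}\label{facts}

We state the standard results in the form in which they were used. The first is Lebesgue's differentiation theorem; see Chapter I of \citet{Stein}.

\begin{theorem}\label{leb}
If $\psi\in L_1(\R^e)$, then almost every $x$ is a Lebesgue point of $\psi$. That is, for every $R>0$, $\int_{\|w\|\le R}|\psi(x-hw)-\psi(x)|\,dw\to0$ as $h\to0$.
\end{theorem}

The next two are the central limit theorems of Lindeberg and Feller \citep[Proposition 2.27]{vdV} and for martingales \citep[Corollary 3.1]{HH}. In both, the uniform bound on the summands implies the Lindeberg condition.

\begin{theorem}\label{lf}
For each $n$, let $S_n$ be a finite sum of independent centered random vectors in $\R^e$, each of norm at most a constant $\varepsilon_n$, where $\varepsilon_n\to0$. If the covariance matrix of $S_n$ tends to $\Sigma$, then $S_n\tod\mathcal N(0,\Sigma)$.
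\end{theorem}

\begin{theorem}\label{mclt}
For each $n$, let $\xi_{n,1},\ldots,\xi_{n,n}$ be martingale differences for a filtration $(\F_m)$, bounded by a constant that does not depend on $n$. If $n^{-1}\sum_m\E[\xi_{n,m}^2\mid\F_{m-1}]$ tends in probability to a constant $\sigma^2$, then $n^{-1/2}\sum_m\xi_{n,m}\tod\mathcal N(0,\sigma^2)$.
\end{theorem}

Lastly, let $(Z,Z')$ be a centered Gaussian pair with unit variances and correlation $r$. The formulas of \citet{Sheppard} and \citet{Nabeya} are
\begin{equation}\label{gauss}
\begin{gathered}
\E[\sgn Z\,\sgn Z']=\frac2\pi\arcsin r,\\
\varphi(r)=\Cov(|Z|,|Z'|)=\frac2\pi\Big(r\arcsin r+\sqrt{1-r^2}-1\Big)=\frac2\pi\int_0^r\arcsin\tau\,d\tau .
\end{gathered}
\end{equation}

\end{document}
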